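# Injectivity of Coherence Spaces for Connected Proof Nets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Tortora de Falco's conjecture that coherence spaces distinguish any two different cut-free proof nets of multiplicative-exponential linear logic without weakening. The result holds for both the set and the multiset exponential, extends to hypercoherences, and allows a restricted use of weakening. The problem is reduced to the existence of a diversified instance of a proof. This instance is constructed from an invariant ordering of a free group.

---

Petrić [13] obtains the coherence of relevant, affine and cartesian categories by passing to *diversified* instances of arrows, in which unrelated occurrences carry different letters. Such an instance displays the *graph* of the arrow, that is, its linkage of occurrences. Contractions are then separated off, and the linear theory does the rest. We apply this idea to the semantics of linear logic.

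A model is *injective* on a class of proofs if it identifies no two of them with different cut-free nets. Tortora de Falco [14] showed that Girard's coherence spaces [9] are not injective on the whole of multiplicative-exponential linear logic (MELL). He proved that their multiset version is injective on a fragment containing the simply typed λ-calculus. He conjectured that it is injective on all proofs without weakening, whose nets are the connected ones, and he reduced this to the existence of "injective experiments". These are the diversified instances of the present setting. Di Donna and Tortora de Falco [6] have announced further special cases. To our knowledge the conjecture has remained open.

For the relational model injectivity is known [4, 5, 10], but there diversification is free of constraints. In a coherence space, every contraction requires its premises to be incoherent, and two labels that are incoherent at one end of a pair of axioms are coherent at the other end. Our contribution is to show that these requirements can always be met together (Sections 4 and 5). The use of an ordered group was suggested by Mineyev's proof of the Hanna Neumann conjecture [11].

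## 1. Proofs, graphs and nets

Formulae are built from *literals* $p,p^\perp$ by $\otimes$, $\wp$ (par), $!$ and $?$. There are no units and no mix rule. A sequent is a finite indexed family of formulae. Until Section 6, proofs are cut-free and have atomic axioms.

A *graph* of a sequent is a finite forest whose vertices carry formulae, called their *types*, and whose roots are the members of the sequent. The children of a vertex are its *premises* and lie *above* it. We require the following.

- A vertex of type $A\otimes B$ or $A\wp B$ has a first premise of type $A$ and a second of type $B$.
- A vertex of type $!A$ or $?A$ has an unordered, possibly empty, set of premises of type $A$.
- The vertices of literal type have no premises. They are partitioned into *links*, each joining a $p$ with a $p^\perp$.

Isomorphisms preserve all this structure, including the indices of the roots. We call $\otimes$- and $!$-vertices *conjunctive*, and $\wp$- and $?$-vertices *disjunctive*.

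The *net* $N(\pi)$ of a proof $\pi$ is a graph together with a set of vertices ${\rm box}(o)$ for each $!$-vertex $o$. It is built along $\pi$.

| rule | operation |
|---|---|
| $\vdash p^\perp,p$ | take two linked roots |
| from $\vdash\Gamma,A$ and $\vdash\Delta,B$ infer $\vdash\Gamma,\Delta,A\otimes B$ | take the disjoint union and put a new root below $A,B$ |
| from $\vdash\Gamma,A,B$ infer $\vdash\Gamma,A\wp B$ | put a new root below $A,B$ |
| dereliction: from $\vdash\Gamma,A$ infer $\vdash\Gamma,?A$ | put a new root below $A$ |
| weakening: from $\vdash\Gamma$ infer $\vdash\Gamma,?A$ | add a root without premises |
| contraction: from $\vdash\Gamma,?A,?A$ infer $\vdash\Gamma,?A$ | merge the two roots |
| promotion: from $\vdash ?\Gamma,A$ infer $\vdash ?\Gamma,!A$ | put a new root $o$ below $A$, and let ${\rm box}(o)$ consist of all old vertices except the roots $?\Gamma$ |

These are the usual nets with generalized $?$-links [3, 14]. Three properties follow by induction on $\pi$.

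**(B1)** The boxes containing a vertex $v$ form a chain. We list them from the outermost and write $d(v)$ for their number. The $!$-vertex of the $j$-th box lies in exactly the first $j-1$ of them and in no other box.

**(B2)** A box contains the premises and the link partners of its members. So the list of the parent of $v$ is an initial segment of the list of $v$.

**(B3)** If the parent of a member of ${\rm box}(o)$ lies outside ${\rm box}(o)$, then it is $o$ or a $?$-vertex. The innermost box of the premise of $o$ is ${\rm box}(o)$.

A vertex is *live* if it is a literal or has a literal above it. Otherwise it is *idle*. A proof is *tight* if, in its net, every premise of a $\otimes$-, $!$- or $?$-vertex is live. Proofs without weakening have no idle vertices, so they are tight.

An *expansion* of $\pi$ is a graph built by the operations of the table, without boxes, and with promotion changed as follows. Take any $k\ge0$ expansions of the immediate subproof. For each formula of $?\Gamma$, merge its $k$ roots into one root, which has no premises if $k=0$. Put a new $!$-root below the $k$ roots of type $A$. Expansions are the terms of the Taylor expansion of Ehrhard and Regnier [8].

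An expansion is *positive* if every $!$-vertex has a premise. By induction, a root of a positive expansion is live iff the corresponding root of $N(\pi)$ is live. Hence, in a positive expansion of a tight proof, all premises of $\otimes$-, $!$- and $?$-vertices are live.

The *double* $D(\pi)$ is the expansion in which every $!$-vertex has two premises.

## 2. Coherence spaces and hypercoherences

We treat four models at once. Fix $\kappa=2$ for coherence spaces or $\kappa=\infty$ for hypercoherences. Let *bag* mean either finite set throughout, or finite multiset throughout. We write $+$ for the union of bags.

A *test* is a finite set $U$ with $2\le|U|\le\kappa$. A *space* is a set, its *web*, in which every test is declared either *coherent* or *incoherent*. An *interpretation* assigns a space to each letter $p$. The literal $p^\perp$ gets the same web with the two words exchanged.

A *value* of a literal is an element of its web. A value of $A\otimes B$ or $A\wp B$ is a pair of values of $A$ and $B$. A value of $!A$ or $?A$ is a bag of values of $A$. A *section* of a set $U$ of bags is a set that is contained in their union and meets each of them. A test $U$ of values is classified by these clauses.

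- In $A\otimes B$, it is incoherent iff one of its two projections is an incoherent test.
- In $A\wp B$, it is coherent iff one of its two projections is a coherent test.
- In $!A$, it is incoherent iff one of its sections is an incoherent test.
- In $?A$, it is coherent iff one of its sections is a coherent test.

The web $|A|$ consists of the values in which no $!$-bag contains an incoherent test and no $?$-bag contains a coherent test.

A proof $\pi$ of $\vdash A_1,\dots,A_n$ denotes a set $[\![\pi]\!]\subseteq|A_1|\times\dots\times|A_n|$.

- An axiom denotes the set of all pairs $(a,a)$.
- The rules for $\otimes$ and $\wp$ pair the active components.
- Dereliction replaces $a$ by $[a]$, and weakening adjoins the empty bag.
- Contraction replaces $\mu,\nu$ by $\mu+\nu$, provided this lies in the web.
- Promotion of $\pi_0$ yields all $(\gamma_1+\dots+\gamma_k,[a_1,\dots,a_k])$, $k\geq 0$, such that $(\gamma_i,a_i)\in[\![\pi_0]\!]$ and the components of $\gamma_1+\dots+\gamma_k$ lie in the webs of $?\Gamma$.

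These are the models of [9] and [7] and their multiset versions (see [1, 14]). We use their standard soundness properties. The set $[\![\pi]\!]$ depends only on $N(\pi)$, and it is a *clique*: every test contained in it has a coherent test as its projection to some $A_i$.

In the promotion clause, consider a test formed from the tuples $(\gamma_i,a_i)$. None of its projections to $?\Gamma$ is coherent, by the side condition. So its projection to $A$ is a coherent test. It follows that $[a_1,\dots,a_k]\in|!A|$, and that different tuples $(\gamma_i,a_i)$ have different $a_i$.

A *labelling* of a graph assigns to each link an element of the web of its letter. Every vertex then has a value: a literal has the label of its link, and any other vertex has the pair or bag of the values of its premises. The *value of the graph* is the tuple of the values of the roots. A labelling is *admissible* if there is no coherent test among the values of the premises of any $?$-vertex.

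**Lemma 1**
*(a) Every element of $[\![\pi]\!]$ is the value of a labelled expansion of $\pi$. When bags are sets, the expansion can be chosen so that the premises of each $!$-vertex have different values.*

*(b) The value of an admissibly labelled expansion of $\pi$ belongs to $[\![\pi]\!]$.*

**proof** We use induction on $\pi$. The operations on expansions act on values exactly as the clauses for $[\![\pi]\!]$ do. This gives the first claim of (a). For the second, omit repetitions among the $(\gamma_i,a_i)$ at each promotion. The remaining $a_i$ are different, as we have just seen.

For (b), the expansions of the subproofs inherit admissibility, since merging roots only enlarges sets of premises. Their values are therefore in the denotations of the subproofs. The side conditions of contraction and promotion are then given by admissibility at the merged roots. *q.e.d.*

The *diversified labelling* takes as the web of $p$ the set of links of $p$, and labels each link by itself. Letters without links may be interpreted by any finite space. Under this labelling, the type and value of a vertex determine the literals lying at or above it. Two different vertices of one type never lie one above the other. Hence

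**(D)** *different live vertices of the same type have different values.*

We still have to decide which tests of links are coherent. Without tightness there may be no admissible choice.

**Example** Prove $\vdash ?p^\perp,?p,?q$ from an axiom, with $?q$ obtained by weakening. Tensor two copies of this proof on $?q$, and contract to get $\vdash ?p^\perp,?p,?q\otimes ?q$. The two links would have to be incoherent both in $p$ and in $p^\perp$. So every admissible labelling gives them the same label.

## 3. Reduction to the diversified instance

A *switching* of a graph chooses one live premise of each live disjunctive vertex. Its *switching graph* is an undirected graph on the live vertices. The edges are the links, the edges from conjunctive vertices to all their premises, and the edges from disjunctive vertices to their chosen premises. The next lemma is the easy half of the criterion of Danos and Regnier [2].

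**Lemma 2** *Every switching graph of a positive expansion of a tight proof is a tree.*

**proof** Subproofs of a tight proof are tight, so we may use induction. An axiom gives a single edge. The tensor rule joins two trees through a new vertex. Par, dereliction and weakening add a leaf or change nothing.

A live $?$-root is a leaf of the switching graph. Merging two live $?$-roots therefore deletes one leaf, and merging with an idle root changes nothing. This settles contraction. Promotion joins $k\ge1$ trees through a new vertex and then performs such mergers. *q.e.d.*

Lemmata 3 and 4 adapt the theorem of Guerrieri, Pellissier and Tortora de Falco [10] that a connected net is determined by its double. We prove the form we need.

By induction on $\pi$, the vertices of $D(\pi)$ are the pairs $(v,s)$ with $v$ in $N(\pi)$ and $s\in\{1,2\}^{d(v)}$. Links keep $s$ fixed. If $v'$ is the parent of $v$, then the parent of $(v,s)$ is $(v',s')$, where $s'$ is the prefix of $s$ of length $d(v')$.

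A premise of a $!$-vertex $(o,s)$ has the form $x=(v,si)$ with $i\in\{1,2\}$. Put
$$C(x)=\{(w,t)\mid w\in{\rm box}(o),\ si\text{ is a prefix of }t\}.$$
If $\pi_0$ is the subproof promoted at $o$, then $C(x)$ is a copy of $D(\pi_0)$ with the roots $?\Gamma$ removed.

**Lemma 3** *Let $\pi$ be tight. Then $C(x)$ is the least set $Z$ of vertices of $D(\pi)$ that contains $x$ and also contains*

1. *the premises and link partners of its members;*
2. *every conjunctive vertex, other than the parent of $x$, that has a premise in $Z$;*
3. *every live disjunctive vertex whose live premises are all in $Z$.*

**proof** The set $C(x)$ satisfies 1 by (B2). Suppose that a member $(w,t)$ has its parent $y$ outside $C(x)$, and that $y$ is not the parent of $x$. By (B3), $y$ is a $?$-vertex, and by (B2) its sequence is a prefix of $s$. Changing the entry $i$ that follows $s$ in $t$ gives another premise of $y$. This premise is live and lies outside $C(x)$. So $C(x)$ satisfies 2 and 3, and $Z\subseteq C(x)$.

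By 3, there is a switching in which each live disjunctive vertex outside $Z$ chooses a premise outside $Z$. By 1 and 2, the only edge of its switching graph that leaves $Z$ joins $x$ to its parent. On the live vertices of $C(x)$, this graph is a switching graph of $D(\pi_0)$ with some leaves removed. It is connected by Lemma 2, so all these vertices are in $Z$.

Every idle vertex of $C(x)$ lies above $x$ or above a premise of one of the removed roots. Those vertices are live and in $C(x)$. Hence the idle vertices of $C(x)$ are in $Z$ by 1. *q.e.d.*

**Lemma 4** *If $\pi,\pi'$ are tight and $D(\pi)\cong D(\pi')$, then $N(\pi)\cong N(\pi')$.*

**proof** Select one premise of each $!$-vertex of $D(\pi)$, and delete $C(x)$ for every unselected premise $x$.

Let $o_1,\dots,o_d$ be the $!$-vertices of the boxes containing $v$. The vertex $(v,s)$ survives iff, for every $j$, the premise of $(o_j,s_1\dots s_{j-1})$ with last entry $s_j$ is selected. These conditions determine $s_1,\dots,s_d$ in turn. So exactly one copy of each vertex survives, and its parent and link partner survive too.

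As the box of a surviving $!$-vertex, take the surviving part of $C(x)$, where $x$ is its selected premise. The projection $(v,s)\mapsto v$ identifies the result with $N(\pi)$, whatever the selection was.

By Lemma 3, an isomorphism $D(\pi)\cong D(\pi')$ preserves the sets $C(x)$. It carries a selection to a selection, and so restricts to an isomorphism of the resulting nets. *q.e.d.*

The next lemma plays the part of Lemma 2 of [13]. For multiset coherence spaces, a reduction of this kind is due to Tortora de Falco [14].

**Lemma 5** *Let $\pi,\pi'$ be tight proofs of one sequent, with $[\![\pi]\!]=[\![\pi']\!]$ under all interpretations by finite spaces. Suppose that the diversified labelling of each of $D(\pi)$, $D(\pi')$ is admissible under some interpretation. Then $N(\pi)\cong N(\pi')$.*

**proof** Take the interpretation provided for $D(\pi)$. By Lemma 1(b), the diversified value of $D(\pi)$ is in $[\![\pi]\!]=[\![\pi']\!]$. So it is the value of a labelled expansion $L$ of $\pi'$, chosen as in Lemma 1(a).

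We define a map $\theta:L\to D(\pi)$ that preserves types and values, working upwards from the roots. At a binary vertex, first and second premises go to first and second premises. At a $!$- or $?$-vertex $y$, the premises of $\theta(y)$ have different values by (D). Each premise of $y$ goes to the unique premise of $\theta(y)$ with the same value. Every premise of $\theta(y)$ is obtained, so $\theta$ is onto.

When $y$ is a $!$-vertex, this map of premises is also one-one. For multisets this follows by counting multiplicities, and for sets from the choice of $L$. So every $!$-vertex of $L$ has two premises, and $L=D(\pi')$.

Thus $D(\pi')$ has at least as many vertices as $D(\pi)$. By symmetry they have equally many, and $\theta$ is a bijection. The two ends of a link of $L$ have the same label, and this label is a link of $D(\pi)$. So $\theta$ preserves links, and Lemma 4 applies. *q.e.d.*

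## 4. Potentials in a free group

In this section and the next, $L$ is a positive expansion of a tight proof. Number the premises of each $!$-vertex arbitrarily, and write $v_i$ for the $i$-th premise of a conjunctive vertex $v$.

Choose $m\ge2$ so that no conjunctive vertex has more than $m$ premises. Let $G$ be the free group on $g_0,g_1,\dots,g_m$. Every free group has a linear ordering that is invariant under both left and right multiplication [12]. Fix one on $G$, and name the generators so that $g_i\le g_1$ for $1\le i\le m$.

A *potential* is a function $h$ from the live vertices of $L$ to $G$ such that

**(P1)** $h(y)=h(x)g_0$, if a link joins $x$ of type $p$ with $y$ of type $p^\perp$;

**(P2)** $h(v_i)=h(v)g_i$, if $v$ is conjunctive;

**(P3)** $h(v)=\max\{h(u)\mid u\text{ is a live premise of }v\}$, if $v$ is disjunctive.

**Lemma 6** *$L$ has a potential.*

**proof** We use induction on the proof. Since the ordering is left invariant, a potential multiplied on the left by a constant is again a potential.

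For an axiom take $1$ and $g_0$. For a new conjunctive root $v$, put $h(v)=1$. Its premises belong to disjoint expansions of subproofs, and we multiply the potential of each of these by the constant that makes (P2) true.

For a live disjunctive root that is newly created or obtained by merging, take (P3) as the definition. No other condition involves that root. *q.e.d.*

Fix a potential $h$. Fix also a switching that chooses, at each live disjunctive vertex, a premise attaining the maximum in (P3). Let $T$ be its switching graph. It is a tree by Lemma 2.

**Lemma 7** *Different live vertices of the same type have different potentials.*

**proof** Follow the simple path in $T$ from $u$ to $v$, and write down a word:

- $g_0$ or $g_0^{-1}$ on crossing a link from $p$ to $p^\perp$ or from $p^\perp$ to $p$;
- $g_i$ on going up from a conjunctive vertex to its $i$-th premise, and $g_i^{-1}$ on going down such an edge;
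- nothing on an edge between a disjunctive vertex and its chosen premise.

By (P1)–(P3), this word represents $h(u)^{-1}h(v)$.

Since a vertex has only one parent, the path can pass from going up to going down only by crossing a link. Since a disjunctive vertex has only one upward edge in $T$, the path can pass from going down to going up only at a conjunctive vertex, through two different premises.

It follows that, for $i\ge1$, the letter $g_i$ can be followed only by some $g_j$ with $j\ge 1$ or by $g_0^{\pm1}$. The letter $g_i^{-1}$ can be followed only by some $g_j^{-1}$ with $j\geq1$, or by $g_j$ with $j\ge1$ and $j\ne i$. The letters $g_0^{\pm1}$ can be followed only by some $g_j^{-1}$ with $j\ge1$. So the word is reduced.

If the word is empty, then the path goes only up or only down. For different vertices of the same type this is impossible. Hence $h(u)^{-1}h(v)\neq1$. *q.e.d.*

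We may therefore speak of the *least* and the *greatest* member of a nonempty set of live vertices of one type.

## 5. Injectivity for tight proofs

**Theorem 1** *The diversified labelling of a positive expansion of a tight proof is admissible under some interpretation by finite spaces.*

We first define the interpretation. Choose a letter $q$ that has a link in $L$. Let $e$ be the link of the greatest vertex of type $q$. By (P1) and right invariance, the other end of $e$ is the greatest vertex of type $q^\perp$.

We say that a live vertex *rises* unless the shortest path in $T$ from it to an end of $e$ begins with the edge to its parent. In particular, both ends of $e$ rise. Since $T$ is a tree, we have the following.

**(R1)** Of the two ends of a link other than $e$, exactly one rises, namely the one farther from $e$.

**(R2)** If a conjunctive vertex rises, then so does one of its premises. If a disjunctive vertex rises, then so does its chosen premise.

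**(R3)** Every live unchosen premise of a disjunctive vertex rises, because the edge to its parent is not in $T$.

Now declare a test of links of a letter $p$ *incoherent in $p$* iff the least of their ends of type $p$ rises.

By (P1) and right invariance, the least end of type $p$ and the least end of type $p^\perp$ belong to the same link. This link is not $e$, because a test has at least two members and the ends of $e$ are greatest. By (R1), the test is therefore incoherent in $p^\perp$ iff the least end of type $p^\perp$ rises. So the same rule holds for both literals. One direction of it extends to all types.

**Lemma 8**
*(a) No coherent test contains the value of an idle vertex.*

*(b) Let $U$ be a set of live vertices of one type, with $2\le|U|\le\kappa$. If the least member of $U$ rises, then the values of the members of $U$ form an incoherent test.*

**proof** We use induction on the type.

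(a) An idle vertex is either a $?$-vertex without premises or a $\wp$-vertex with two idle premises. In the first case its value is the empty bag, and a test containing the empty bag has no section. In the second case, neither projection is a coherent test, by the induction hypothesis.

(b) The values form a test by (D). Let $u$ be the least member of $U$. For literals the claim was shown above. Three cases remain.

$1^\circ$ The type is $A\otimes B$. By (R2), some premise $u_i$ rises. By (P2) and right invariance, $u_i$ is the least member of $\{v_i\mid v\in U\}$. By the induction hypothesis the $i$-th projection is incoherent, and hence so is the test.

$2^\circ$ The type is $!A$. Again some $u_i$ rises. For every other $v\in U$ we have
$$h(u_i)=h(u)g_i\le h(u)g_1<h(v)g_1=h(v_1).$$
So $u_i$ is the least member of $\{u_i\}\cup\{v_1\mid v\in U,\ v\ne u\}$. The values of this set form a section, which is incoherent by the induction hypothesis.

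$3^\circ$ The type is $A\wp B$ or $?A$. We must show that no projection, respectively no section, is a coherent test. Consider one that is a test. It is the set of values of a set $V$ of premises of members of $U$, where $V$ has one type, $2\le|V|\le\kappa$, and $V$ contains a premise of each member of $U$. For sections this uses (D).

If $V$ has an idle member, then (a) applies. Otherwise let $w$ be the least member of $V$, and let $v\in U$ be its parent. By the induction hypothesis, it is enough to show that $w$ rises.

If $w$ is not the chosen premise of $v$, then it rises by (R3). If it is chosen, take a premise $u'\in V$ of $u$. By (P3),
$$h(v)=h(w)\le h(u')\le h(u).$$
Since $u$ is least in $U$, Lemma 7 gives $v=u$. So $w$ is the chosen premise of a rising vertex, and it rises by (R2). *q.e.d.*

**proof of Theorem 1** The premises of a $?$-vertex are live. By (D), a test among their values comes from a set $U$ of these premises with $2\le|U|\le\kappa$. By Lemma 7, the least member of $U$ does not attain the maximum in (P3), so it is not chosen. It rises by (R3), and the test is incoherent by Lemma 8(b). *q.e.d.*

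**Example** Consider the proof of $\vdash ?(p\otimes p^\perp),p^\perp,p$ that represents the numeral two. It has links $1,2,3$, with ends $x_j$ of type $p$ and $y_j$ of type $p^\perp$. The premises of the $?$-vertex are $t_1=x_1\otimes y_2$ and $t_2=x_2\otimes y_3$, with values $(1,2)$ and $(2,3)$. We have $h(x_{j+1})=h(x_j)c$, where $c=g_1^{-1}g_2g_0^{-1}$.

If $c>1$, then $e$ is link $3$ and $y_2$ rises, so $\{2,3\}$ is incoherent in $p^\perp$. If $c<1$, then $e$ is link $1$ and $x_2$ rises, so $\{1,2\}$ is incoherent in $p$. Either way the values of $t_1$ and $t_2$ are incoherent.

Theorem 1 supplies the hypothesis on the doubles in Lemma 5. Together with soundness, this gives the main result.

**Theorem 2** *Take coherence spaces or hypercoherences, with the set or the multiset exponential. Two tight proofs of the same sequent have equal denotations under all interpretations by finite spaces iff their nets are isomorphic.*

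## 6. Some consequences of injectivity

Consider a proof without weakening that may have cuts and non-atomic axioms. Cut elimination and the expansion of axioms preserve its denotation, and they introduce no weakening. Its normal form is therefore tight, and Theorem 2 settles the conjecture of [14].

**Corollary 1** *Two MELL proofs without weakening have the same denotation in coherence spaces, under every interpretation, iff they have the same cut-free net with atomic axioms. This holds for either exponential, and also for hypercoherences.*

Theorem 2 also covers many proofs that use weakening. Suppose that every subformula occurrence $?B$ in a sequent is either a member of the sequent, or one side of a par whose other side does not begin with $?$. By induction on types, every vertex of a net of this sequent whose type does not begin with $?$ is live. So all proofs of the sequent are tight. This applies to the translations of simple types given by $A\to B={?A^\perp}\wp B$, and so recovers the result of [14] for the λ-calculus.

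A single interpretation is enough. Let $\Omega$ be a countable space containing every finite space as an induced subspace. For example, take their disjoint union and declare all new tests coherent. Admissibility involves only tests among the labels actually used. So the labelling of Theorem 1 stays admissible when each of its webs is embedded in $\Omega$, and the proof of Lemma 5 gives the following.

**Corollary 2** *The interpretation that sends every letter to $\Omega$ separates any two tight proofs of the same sequent with non-isomorphic nets.*

For multisets, one point of the denotation is enough, and the competing proof may be arbitrary.

**Corollary 3** *Let bags be multisets, and interpret every letter by $\Omega$. For every tight proof $\pi$ there is a point $\xi\in[\![\pi]\!]$ such that, for every cut-free proof $\pi'$ of the same sequent with atomic axioms, $\xi\in[\![\pi']\!]$ iff $N(\pi')\cong N(\pi)$.*

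**proof** Let $\xi$ be the diversified value of $D(\pi)$, transported to $\Omega$. If the nets are isomorphic, then $\xi\in[\![\pi']\!]$ by soundness. Conversely, suppose that $\xi\in[\![\pi']\!]$. For multisets, the map $\theta$ of Lemma 5 is bijective on the premises of every vertex. So $D(\pi')\cong D(\pi)$ without any appeal to symmetry. A vertex of $N(\pi')$ is live if it has a live copy in $D(\pi')$. Hence $\pi'$ is tight, and Lemma 4 applies. *q.e.d.*

Some restriction on weakening is necessary for injectivity in coherence spaces, by the counterexamples of [14]. We do not claim that tightness is the weakest one.
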